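# Global central limit theorems for arbitrary ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny and Lin proved that, for a normal Markov operator whose spectrum satisfies a geometric condition, the CLT holds for all centered $L_2$ functions if and only if the operator is uniformly ergodic. We prove this for every ergodic Markov operator, with no normality, spectral or irreducibility assumption. It is one case of a characterization valid for every order ideal of $L_1$ containing the constants. For example, for $2\le p\le\infty$, the CLT holds for all centered $f\in L_p$ if and only if the Poisson equation for each such $f$ has a solution in $L_q$, where $1/p+1/q=1$. We also characterize the global non-degenerate and $L_2$-normalized CLTs, and answer a question of Cuny and Lin on geometric ergodicity.

## 1. Introduction

Let $P$ be a transition probability on a measurable space, with invariant probability $m$. Our only standing assumption is that $P$ is **ergodic**: every bounded $f$ with $Pf=f$ a.e. is a.e. constant. Equivalently, the stationary chain $(X_k)_{k\ge0}$ is ergodic. We write $\mathbb P,\mathbb E$ for its law and expectation, and $\mathbb P_x,\mathbb E_x$ for the chain started at $x$.

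Functions are real unless stated otherwise, and are identified modulo $m$-null sets. Integrals with no indicated measure are taken with respect to $m$. Put
$$\Pi f=\int f,\qquad S_n(f)=\sum_{k=0}^{n-1}f(X_k),\qquad L_{p,0}=\{f\in L_p(m):\Pi f=0\}.$$
We say that $f$ *satisfies the CLT* if $S_n(f)/\sqrt n\Rightarrow N(0,\sigma^2)$ under $\mathbb P$ for some $\sigma\ge0$. As in [CL2], $P$ is *uniformly ergodic* if $\|\frac1n\sum_{k=1}^nP^k-\Pi\|_{2}\to0$ in operator norm. This is equivalent to $L_{2,0}=(I-P)L_2$, and to invertibility of $I-P$ on $L_{2,0}$.

### Previous results

Gordin and Lifshits [GL] proved the CLT for $f\in(I-P)L_2$. So uniform ergodicity implies the *global* CLT, that is, the CLT for all $f\in L_{2,0}$. Two converse questions arise (Problems 1 and 2 of [CL1], as discussed in [CL2]).

1. Does the global CLT imply uniform ergodicity?
2. Does a non-degenerate CLT for all $0\ne f\in L_{2,0}$ imply $\|P^n-\Pi\|_2\to0$?

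The best results I know of are the following.

- Cuny and Lin [CL2, Theorem 3.1] answer question 1 positively when $P$ is normal and its spectrum lies in $\{|1-z|\le K(1-|z|)^\beta\}\cup\{|1-z|\ge\eta\}$ for some $K,\eta>0$ and $\beta\in(1/2,1]$. They also do so when $\|P^n-P^{n+1}\|_2=O(n^{-\beta})$ for such a $\beta$.
- They answer question 2 for symmetric $P$. Their converse results for the $L_2$-normalized CLT assume normality and Harris recurrence.
- They show that global tightness and the global CLT are equivalent on $P$-invariant Banach spaces embedded in $L_{2,0}$ in which $I-P$ has dense range [CL2, Proposition 2.4].
- For $\phi$-irreducible aperiodic chains, Brown, Rosenthal and Zhou [BRZ, Theorem 2.1], extending Chen [Ch], treat a single $f\in L_1$. They show that tightness of $S_n(f)/\sqrt n$ is equivalent to the CLT, and to the existence of a finite, possibly non-integrable, Poisson solution with square-integrable martingale differences.
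- For Harris chains, CLT criteria in terms of second moments of excursions ("ergodicity of degree 2") are classical [Co, Ch]. For reversible Harris chains see also [RR].

### New results

An **ideal** will mean a linear subspace $\mathcal X\subset L_1$ that contains the constants and such that $f\in\mathcal X$ and $|g|\le|f|$ imply $g\in\mathcal X$. Examples are $L_p$, Orlicz spaces, and $\{f:f/V\in L_\infty\}$ for $1\le V\in L_1$. We do not assume $P\mathcal X\subset\mathcal X$. Put
$$\mathcal X_0=\{f\in\mathcal X:\Pi f=0\},\qquad \mathcal X'=\{u: uf\in L_1\text{ for all }f\in\mathcal X\}\subset L_1.$$
For a set $B$ and a function $h\ge0$, put
$$\tau_B=\inf\{k\ge0:X_k\in B\},\qquad G_Bh(x)=\mathbb E_x\sum_{0\le k<\tau_B}h(X_k).$$

**Theorem A.** *For every ergodic $P$ and every ideal $\mathcal X$, the following are equivalent.*

- (a) *For every $f\in\mathcal X_0$, the sequence $S_n(f)/\sqrt n$ is tight.*
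- (b) *Every $f\in\mathcal X_0$ satisfies the CLT.*
- (c) *For every $f\in\mathcal X_0$, $\sup_n\mathbb E S_n(f)^2/n<\infty$.*
- (d) *$\mathcal X_0\subset(I-P)\mathcal X'$.*
- (e) *$\int h\,G_Bh<\infty$ whenever $0\le h\in\mathcal X$ and $m(B)>0$.*

*These conditions force $\mathcal X\subset L_2$. Under them, let $f=(I-P)u\in\mathcal X_0$ with $u\in\mathcal X'$. Then $\mathbb ES_n(f)^2/n\to\sigma^2:=2\int uf-\int f^2$. Moreover, $f$ satisfies the law of the iterated logarithm, and the functional CLT under $\mathbb P_x$ for a.e. $x$, both with variance $\sigma^2$.*

Now let $2\le p\le\infty$ and $1/p+1/q=1$. Let $K_p\in[0,\infty]$ be the least $K$ such that $\mathbb P(|S_n(f)|>K\sqrt n)\le1/4$ for all $n$ and all $f$ in the unit ball of $L_{p,0}$. With $\inf\emptyset=\infty$, let
$$\Gamma_p=\sup_{f\in L_{p,0},\ \|f\|_p\le1}\ \inf\{\|u\|_q:u\in L_q,\ (I-P)u=f\}.$$

**Corollary B.** *The CLT (equivalently, tightness) holds for all $f\in L_{p,0}$ if and only if $L_{p,0}\subset(I-P)L_q$. In particular:*

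- *it holds for all $f\in L_{2,0}$ if and only if $P$ is uniformly ergodic;*
- *it holds for all bounded centered $f$ if and only if $\mathbb E\tau_B<\infty$ whenever $m(B)>0$.*

*Quantitatively,*
$$K_p^2/16\le\Gamma_p\le2\cdot10^6\max(1,K_p^2).\tag{1}$$

In $L_2$, changing the normalization does not help.

**Theorem C.** *(1) Suppose that $P$ is not uniformly ergodic. Then for all $f$ in a dense $G_\delta$ subset of $L_{2,0}$, the sequence $S_n(f)/\sqrt n$ is not tight, and there are no constants $b_n>0$ for which $S_n(f)/b_n$ converges in distribution to an atomless law.*

*(2) The following are equivalent.*

- (i) *Every $0\ne f\in L_{2,0}$ satisfies the CLT with $\sigma>0$.*
- (ii) *For every $0\ne f\in L_{2,0}$, $S_n(f)/\|S_n(f)\|_2$ is defined for large $n$ and converges in distribution to $N(0,1)$.*
- (iii) *For every $0\ne f\in L_{2,0}$ there are $b_n>0$ such that $S_n(f)/b_n$ converges in distribution to an atomless law.*
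- (iv) *$\|P^n-\Pi\|_2\to0$, and $\|Pf\|_2<\|f\|_2$ for all $0\ne f\in L_{2,0}$.*

Thus both questions have positive answers for all ergodic chains. The case $p=2$ of Corollary B removes both normality and the spectral condition from the equivalence of tightness, the CLT and uniform ergodicity in [CL2, Theorem 3.1]. The other two conditions in that theorem hold for every unitary $P$, so they cannot be kept in the list.

For Harris chains, I claim no novelty for (a)⇔(b) or for excursion criteria such as (e). The proof below uses no regeneration and applies to chains that have no small sets.

The main step is (a)⇒(e). It starts from a simple observation. If $h\ge0$ is supported on $A$ and the chain avoids $A$ for $n$ steps, then $S_n(h-\Pi h)=-n\Pi h$. Tightness therefore bounds hitting times, which gives a weak-type bound for subsolutions of the Poisson equation. An obstacle problem then turns this into a strong bound.

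## 2. Subsolutions

For $t>0$ let $\psi_t(x)=(x-t)^+-(x-2t)^+\in[0,t]$.

**Lemma 1.** *Let $u\in L_1$ and $0\le h\in L_1$ satisfy $(I-P)u\le h$.*

(i) *For $s\in\mathbb R$, the function $y=(u-s)^+$ satisfies $(I-P)y\le h1_{\{u>s\}}$ and*
$$\int(Py-y)^+=\tfrac12\|(I-P)y\|_1\le\int_{\{u>s\}}h.$$

(ii) *For $s<t$ and $n\ge0$,*
$$\mathbb P\Big(u(X_0)\le s,\ \max_{k\le n}u(X_k)>t\Big)\le\frac n{t-s}\int_{\{u>s\}}h.$$

(iii) *For $t>0$, the function $z=\psi_t(u)$ satisfies*
$$\mathbb E(z(X_n)-z(X_0))^2\le4nt\int_{\{u>t\}}h.$$

*Proof.* (i) On $\{u>s\}$ use $Py\ge Pu-s$. Elsewhere use $y=0\le Py$. The second assertion follows because $(I-P)y$ has integral zero.

(ii) Let $\tau=n\wedge\tau_{\{u>t\}}$ and $H=\{u(X_0)\le s\}$. On $H$ we have $y(X_0)=0$, so optional stopping gives
$$\mathbb E[1_H\,y(X_\tau)]=\mathbb E\Big[1_H\sum_{k<\tau}(Py-y)(X_k)\Big]\le n\int(Py-y)^+.$$
On the event in (ii) we have $y(X_\tau)>t-s$. Now apply (i).

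(iii) By (i) at the levels $t$ and $2t$, we have $\|(I-P)z\|_1\le4\int_{\{u>t\}}h$. Since $0\le z\le t$ and $(I-P^n)z$ has integral zero,
$$\mathbb E(z(X_n)-z(X_0))^2=2\int z\,(I-P^n)z\le t\|(I-P^n)z\|_1\le nt\|(I-P)z\|_1.\qquad\square$$

Write $P_Bg=1_{B^c}Pg$, so that $G_Bh=\sum_{k\ge0}P_B^k(1_{B^c}h)$.

**Lemma 2.** *Let $m(B)>0$ and $0\le h\in L_1$.*

(i) *$G_Bh$ and $PG_Bh$ are finite a.e.*

(ii) *If $u\in L_1$, $(I-P)u\le h$, and $u\le s$ on $B$, then $(u-s)^+\le G_Bh$.*

*Proof.* (i) The partial sums $g_N$ of the series for $g=G_Bh$ satisfy
$$g_N\le g_{N+1}=1_{B^c}(h+Pg_N).\tag{2}$$
Hence $\int_BPg_N=\int g_N-\int_{B^c}Pg_N\le\int h$, so $Pg<\infty$ a.e. on $B$. Also $g=h+Pg$ on $B^c$. Thus $Pg<\infty$ a.e. outside $Z=\{g=\infty\}$, which gives $P1_Z\le1_Z$. Invariance of $m$ forces equality. Since $Z\subset B^c$, ergodicity gives $m(Z)=0$.

(ii) By Lemma 1(i), $y=(u-s)^+$ satisfies $y\le1_{B^c}h+P_By$. Iterating gives $y\le G_Bh+P_B^ny$. By ergodicity, $\tau_B<\infty$ a.s. Since the variables $y(X_n)$ are uniformly integrable,
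$$\int P_B^ny=\mathbb E[y(X_n);\tau_B\ge n]\to0.\qquad\square$$

## 3. Tightness implies (e)

**Proposition 3.** *Let $V\ge1$ satisfy $\int V\le2$, and let $K\ge1$. Assume that*
$$\mathbb P\big(|S_n(h-\Pi h)|>K\sqrt n\big)\le\tfrac14\quad\text{for all }n\ge1\text{ and all }|h|\le V.\tag{T}$$
*Let $\mathcal C$ be the set of bounded $v\ge0$ with $(I-P)v\le V$ and $m(v>0)\le1/2$. Then $\int vV\le10^4K^2$ for every $v\in\mathcal C$.*

*Proof.* **Step 1: a weak-type bound.** We show that
$$t\int_{\{v>t\}}V\le16K^2\qquad(v\in\mathcal C,\ t>0).\tag{3}$$
Put $a(t)=\int_{\{v>t\}}V$. Suppose $a(t)>0$ and let $n=\lfloor K^2/a(t)^2\rfloor+1$, so that $na(t)>K\sqrt n$.

Take $h=V1_{\{v>t\}}$. If $v(X_k)\le t$ for all $k<n$, then $S_n(h-\Pi h)=-na(t)$. By (T), this has probability at most $1/4$. Since $m(v=0)\ge1/2$, Lemma 1(ii) with $s=t/2$ gives
$$\frac14\le\mathbb P\Big(v(X_0)=0,\ \max_{k\le n-1}v(X_k)>t\Big)\le\frac{2(n-1)}t\,a(t/2)\le\frac{2K^2a(t/2)}{t\,a(t)^2}.$$
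Hence $(ta(t))^2\le16K^2\,(t/2)\,a(t/2)$ for all $t>0$. The number $W=\sup_{t>0}ta(t)$ is finite because $v$ is bounded. It satisfies $W^2\le16K^2W$, which proves (3).

**Step 2: a variance bound.** This step follows [CL2, Proposition 2.2]. Let $w$ be bounded, with $|(I-P)w|\le16V$. By [GL], $(I-P)w$ satisfies the CLT with variance $\sigma^2=\|w\|_2^2-\|Pw\|_2^2$. For a standard normal variable $Z$, (T) and the portmanteau theorem give $\Pr(\sigma|Z|>16K)\le1/4$. Since $\Pr(|Z|>1)>1/4$, we get
$$\|w\|_2^2-\|Pw\|_2^2\le256K^2.\tag{4}$$

**Step 3: a majorant to which (4) applies.** Fix $v_*\in\mathcal C$. Put $T=256K^2$ and $v=(v_*-T)^+$. By Lemma 1(i) and (3), $v\in\mathcal C$ and $m(v>0)\le1/8$. If $v=0$, then $\int v_*V\le2T$ and we are done. So assume $L=\|v\|_\infty>0$.

For $0\le w\le L$ define
$$D(w)=\{v=0,\ w\le T\},\qquad F(w)=\min\big\{L,\ (Pw+V-16\cdot1_{D(w)})^+\big\}.$$
The map $F$ is order preserving, because $D(w)$ shrinks as $w$ increases. Also $F(v)\ge v$. This is trivial where $v=0$, and follows from $v\le Pv+V$ elsewhere.

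Therefore $w_k=F^k(v)$ increases to a function $w$ with $v\le w\le L$. Since $D(w_k)\downarrow D(w)$, we have $F(w)=w$.

We claim that $w\in\mathcal C$. The inequality $w_k\le F(w_k)$, used where $w_k>0$, gives
$$(I-P)w_k\le V-16\cdot1_{D(w_k)\cap\{w_k>0\}}.$$
This also holds where $w_k=0$, since the left side is then non-positive. Integrating gives $m(v=0,\ 0<w_k\le T)\le1/8$. Hence, for every $k$,
$$m(w_k>0)\le\tfrac14+m(w_k>T).\tag{5}$$

Suppose that $w_k\in\mathcal C$, as is the case for $k=0$. We have $0\le w_{k+1}-w_k\le V-(I-P)w_k$, so $\|w_{k+1}-w_k\|_1\le2$. By Markov's inequality and (3),
$$m(w_{k+1}>T)\le m(w_k>T/2)+\frac4T\le\frac18+\frac1{64}.$$
By (5), $w_{k+1}\in\mathcal C$. So every $w_k$ lies in $\mathcal C$, and so does the increasing limit $w$.

**Step 4: conclusion.** Put $D=D(w)$, $\phi=V-16\cdot1_D$ and $h=(I-P)w$. Pointwise, $w$ is the point of $[0,L]$ nearest to $Pw+\phi$, and $Pw\in[0,L]$. Hence $h$ lies between $0$ and $\phi$. In particular $|h|\le16V$, and (4) gives
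$$\int h\,(w+Pw)\le256K^2.$$
We bound the integrand from below.

- Where $h\ge0$, it is non-negative.
- On $D^c\cap\{w<L\}$ we have $h=V$, so it is at least $wV$.
- The set $\{h<0\}$ is contained in $D$. There $h\ge-16$ and $w+Pw=2w-h\le2T+16$.

It follows that
$$\int_{D^c\cap\{w<L\}}wV\le256K^2+16(2T+16).$$
Also $\int_DwV\le2T$. Finally, (3) for $w$, with $t\uparrow L$, gives $\int_{\{w=L\}}wV\le16K^2$. Since $v_*\le w+T$ and $K\ge1$,
$$\int v_*V\le528K^2+36T=9744K^2.\qquad\square$$

**Proof of (a)⇒(e).** It suffices to show that $\int V\,G_BV<\infty$ for $V=1+h/\|h\|_1$, where $0\le h\in\mathcal X$ and $h\ne0$.

We first obtain (T) by a standard category argument; compare [CL2, Proposition 2.1]. Let $Y\subset\mathcal X$ be the Banach space of functions $g$ with finite norm $\|g/V\|_\infty$. The sets
$$Y_k=\Big\{g\in Y:\ \sup_n\mathbb P\big(|S_n(g-\Pi g)|>k\sqrt n\big)\le\tfrac18\Big\}$$
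are closed, and by (a) they cover $Y$. By Baire's theorem, some $Y_k$ contains a closed ball, with center $g_0$ and radius $r>0$. Writing $rg=(g_0+rg)-g_0$ gives (T) with $K=\max(1,2k/r)$.

By Lemma 2(i), choose $s\ge0$ with $m(G_BV>s)\le1/2$. The bounded functions
$$g_N=\sum_{k<N}P_B^k\big(1_{B^c}\min(V,N)\big)$$
increase to $G_BV$. By (2), they satisfy $(I-P)g_N\le V$. So $(g_N-s)^+\in\mathcal C$, by Lemma 1(i). Proposition 3 and monotone convergence give
$$\int V\,G_BV\le2s+10^4K^2.\tag{6}$$
This proves (e). Note that we may take $s=0$ when $m(B)\ge1/2$. $\square$

## 4. Condition (e) implies (d)

For a set $C$ put $Q(C)=\mathbb P(X_0\in C,\ X_1\notin C)$. Stationarity gives $Q(C)=Q(C^c)=\frac12\|(I-P)1_C\|_1$. Union bounds give $Q(C\cap D)\le Q(C)+Q(D)$ and
$$\mathbb P(X_0,\dots,X_N\in C)\ge m(C)-NQ(C).\tag{7}$$

The next lemma replaces the continuity of the potential operator of a Harris chain, which is used in [BRZ]. The idea of intersecting almost invariant sets comes from the theory of strong ergodicity; see [Sc].

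**Lemma 4.** *Assume that $\mathbb E\tau_B<\infty$ whenever $m(B)>0$. If the functions $w_j\in L_1$ have median $0$ and $\|(I-P)w_j\|_1\to0$, then $w_j\to0$ in measure.*

*Proof.* Suppose not. Passing to a subsequence and changing signs, we may assume that $m(w_j>2t)\ge\delta$ for some fixed $t,\delta>0$. Put $z_j=\psi_t(w_j)$. By Lemma 1(iii),
$$\int_0^tQ(\{z_j>s\})\,ds=\mathbb E\big(z_j(X_0)-z_j(X_1)\big)^+\to0.$$
So there are level sets $D_j$ of $z_j$ with $\delta\le m(D_j)\le1/2$ and $Q(D_j)\to0$. We may assume that $m(D_j)\to d\in(0,1/2]$.

Every weak $L_2$ cluster point of $(1_{D_j})$ is bounded and $P$-invariant, so it equals $d$. Thus $m(C\cap D_j)\to d\,m(C)$ for every set $C$. By induction on $r$, for all $r\ge1$ and $\eta>0$ there is an intersection $C$ of $r$ of the sets $D_j$ with $|m(C)-d^r|<\eta$ and $Q(C)<\eta$.

Let $N_r=\lceil4rd^{-r}\rceil$, and choose $C_r$ with
$$d^r/2\le m(C_r)\le2d^r,\qquad N_rQ(C_r)\le d^r/4.$$
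For large $r_0$, the set $B=(\bigcup_{r\ge r_0}C_r)^c$ has positive measure. By (7), $\mathbb E\tau_B\ge N_rd^r/4\ge r$ for all $r\ge r_0$. This is a contradiction. $\square$

**Proof of (e)⇒(d).** Taking $h=1$ in (e) shows that Lemma 4 applies.

Let $f\in\mathcal X_0$. By the mean ergodic theorem there are $u_j\in L_1$ with $f_j:=(I-P)u_j\to f$ in $L_1$. Pass to a rapidly convergent subsequence, and add constants so that each $u_{j+1}-u_j$ has median $0$. By Lemma 4 we can arrange that
$$\|f_{j+1}-f_j\|_1\le2^{-j},\qquad m\big(|u_{j+1}-u_j|>2^{-j}\big)\le2^{-j}.$$
Then $u_j$ converges a.e. to a finite function $u$. Also $f_j\to f$ a.e., and $H=\sup_j|f_j|\in L_1$.

Choose $s$ so that $B=\{\sup_j|u_j|\le s\}$ has positive measure. Lemma 2(ii), applied to $\pm u_j$, gives
$$|u_j|\le s+G_B|f_j|\le s+G_BH.$$
By Lemma 2(i), $G_BH$ and $PG_BH$ are finite a.e. For a.e. $x$, none of the measures $P^k(x,\cdot)$ charges the null set where the above convergences or bounds fail. Dominated convergence therefore gives $Pu_j\to Pu$ and $G_B|f_j|\to G_B|f|$ a.e. Hence
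$$(I-P)u=f,\qquad |u|\le s+G_B|f|.$$
For $g\in\mathcal X$, condition (e) with $h=|f|+|g|$ now gives $ug\in L_1$. So $u\in\mathcal X'$. $\square$

## 5. Limit theorems from the Poisson equation

The next result concerns a single function. For reversible $P$ and $f\in L_p\cap(I-P)L_q$ with $2\le p<\infty$, the functional CLT under $\mathbb P_x$ is due to Barrera, Peligrad and Peligrad [BPP, Corollary 7].

**Proposition 5.** *Let $u\in L_1$ and $f=(I-P)u$, and assume that $uf\in L_1$. Then $f\in L_2$. The stationary ergodic martingale differences $d_k=u(X_k)-Pu(X_{k-1})$ satisfy $\mathbb Ed_1^2=2\int uf-\int f^2$. With $M_n=d_1+\dots+d_n$,*
$$\frac{S_n(f)-M_n}{\sqrt n}\to0\qquad\mathbb P\text{-a.s. and in }L_2(\mathbb P).$$

*Proof.* **The variance.** Let $\Phi_L$ be a primitive of $x\mapsto\max(-L,\min(x,L))$. The quantity
$$\Phi_L(b)-\Phi_L(a)-\Phi_L'(a)(b-a)=\int_a^b(b-x)1_{\{|x|\le L\}}\,dx$$
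is non-negative and increases to $(b-a)^2/2$ as $L\to\infty$. For $a=u(X_0)$ and $b=u(X_1)$, its expectation is $\int\Phi_L'(u)f$. Monotone and dominated convergence give
$$\mathbb E\big(u(X_1)-u(X_0)\big)^2=2\int uf<\infty.$$
The conditional expectation of $u(X_1)-u(X_0)$ given $X_0$ is $-f(X_0)$. So $f\in L_2$, and the formula for $\mathbb Ed_1^2$ follows.

As in [GL], $S_n(f)-M_n=u(X_0)-u(X_n)$. It remains to show that this is $o(\sqrt n)$.

**Almost sure convergence.** Fix an integer $N\ge1$. By Lemma 1(ii),
$$\sum_{j\ge0}\mathbb P\Big(u(X_0)\le2^j,\ \max_{k\le N4^j}u(X_k)>2^{j+1}\Big)\le N\sum_{j\ge0}2^j\int_{\{u>2^j\}}|f|\le2N\int|uf|.$$
By the Borel–Cantelli lemma, a.s. $\max_{k\le N4^j}u(X_k)\le2^{j+1}$ for all large $j$. Considering $N4^{j-1}<n\le N4^j$, we get $\limsup_nu(X_n)/\sqrt n\le4/\sqrt N$. Let $N\to\infty$, and repeat the argument for $-u$.

**Convergence in $L_2$.** For real $a,b$ we have
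$$(b^+-a^+)^2\le40\int_0^\infty\big(\psi_t(b)-\psi_t(a)\big)^2\,\frac{dt}t.$$
To see this, assume $a\le b$ and $b>0$. Then $\psi_t(b)-\psi_t(a)$ is the length of $[a,b]\cap[t,2t]$. For $t\in[b/2,3b/4]$ this length is at least $(b-a^+)/4$, and $\log(3/2)/16>1/40$.

Using $0\le\psi_t\le t$ and Lemma 1(iii), we obtain
$$\frac1n\mathbb E\big(u^+(X_n)-u^+(X_0)\big)^2\le40\int_0^\infty\min\Big\{\frac tn,\ 4\int_{\{u>t\}}|f|\Big\}\,dt.$$
The right side tends to $0$ by dominated convergence, because $\int_0^\infty\big(\int_{\{u>t\}}|f|\big)\,dt=\int u^+|f|<\infty$. The same argument applies to $u^-$. $\square$

**Proof of Theorem A.** Each of (b) and (c) implies (a). Sections 3 and 4 give (a)⇒(e)⇒(d).

Assume (d). Proposition 5 applies to every $f\in\mathcal X_0$. It gives $\mathcal X\subset L_2$ and $\mathbb ES_n(f)^2/n\to\sigma^2$, hence (c).

The martingale $M_n$ has stationary ergodic square-integrable increments. So $(M_{\lfloor nt\rfloor}/\sqrt n)_{0\le t\le1}$ converges in distribution to $\sigma$ times a standard Brownian motion, under $\mathbb P$ and under $\mathbb P_x$ for a.e. $x$ ([DL]; see also [BPP, Section 3]). Also $\limsup_n\pm M_n/\sqrt{2n\log\log n}=\sigma$ a.s. [St].

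By Proposition 5, $\max_{k\le n}|S_k(f)-M_k|/\sqrt n\to0$ $\mathbb P$-a.s., and hence $\mathbb P_x$-a.s. for a.e. $x$. So these limit theorems hold for $S_n(f)$ as well. In particular, (b) holds. $\square$

**Proof of Corollary B.** The qualitative statements follow from Theorem A, since $L_p'=L_q$ and $\int G_B1=\mathbb E\tau_B$. It remains to prove (1).

If $f=(I-P)u$ with $f\in L_p$ and $u\in L_q$, then
$$\mathbb ES_n(f)^2=\sum_{k=1}^n\Big(2\int f\,(u-P^ku)-\int f^2\Big)\le4n\|f\|_p\|u\|_q.$$
Chebyshev's inequality gives $K_p^2\le16\Gamma_p$.

Conversely, let $K_p<\infty$. Then (T) holds for every $1\le V\in L_p$, with any $K\ge\max(1,2K_p\|V\|_p)$. The proof of (e) used (a) only through (T), so (e) and (d) hold for $L_p$.

Let $f\in L_{p,0}$ and $g\in L_p$ have norm at most $1$. Let $u\in L_q$ solve $(I-P)u=f$ and have median $0$. Take
$$V=1+(|f|+|g|)/2,\qquad K=4\max(1,K_p),\qquad B=\{u\le0\}.$$
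By Lemma 2(ii), $u^+\le2G_BV$. By (6) with $s=0$, $\int u^+|g|\le4\cdot10^4K^2$. The same bound holds for $u^-$. Taking the supremum over $g$ gives $\|u\|_q\le8\cdot10^4K^2$, which proves (1). $\square$

## 6. Proof of Theorem C

We use the following observation twice.

($*$) *If $Y_k\Rightarrow\mu$, and $\mathbb P(|Y_k-y_k|\le|y_k|/k)\ge1/5$ for some constants $y_k$, then $\mu$ has an atom.*

Indeed, tightness forces $(y_k)$ to be bounded. By the portmanteau theorem, any cluster point of $(y_k)$ has $\mu$-mass at least $1/5$.

### Part (1)

We first show that there are sets $A_j$ with
$$0<m(A_j)\le\tfrac12,\qquad Q(A_j)/m(A_j)\to0.\tag{8}$$
This is Cheeger's inequality [LS]; we recall the proof. Suppose instead that there is $\kappa>0$ with $Q(A)\ge\kappa\,m(A)$ whenever $m(A)\le1/2$. For $0\le w\in L_2$ with $m(w>0)\le1/2$, integrating over the level sets of $w^2$ gives
$$\kappa\|w\|_2^2\le\mathbb E\big(w(X_0)^2-w(X_1)^2\big)^+\le2\|w\|_2\,\|w(X_1)-w(X_0)\|_2.$$
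Let $u\in L_{2,0}$ have median $c$, and apply this to $(u-c)^\pm$. We get
$$\kappa^2\|u\|_2^2\le4\,\mathbb E\big(u(X_1)-u(X_0)\big)^2=8\int u\,(I-P)u.$$
By the Lax–Milgram lemma, $I-P$ is invertible on $L_{2,0}$. This contradicts the hypothesis and proves (8).

By ergodicity, $Q(A_j)>0$. Put
$$n_j=\Big\lceil\frac1{4Q(A_j)}\Big\rceil,\qquad r_j=\sqrt{n_j\,m(A_j)},\qquad h_j=\frac{m(A_j)-1_{A_j}}{\sqrt{m(A_j)}}.$$
Then $r_j\to\infty$, $n_j\to\infty$, and $h_j$ lies in the unit ball of $L_{2,0}$. By (7) for $A_j^c$, with probability at least $1/4$ none of $X_0,\dots,X_{n_j-1}$ lies in $A_j$. On that event, $S_{n_j}(h_j)=r_j\sqrt{n_j}$.

For $k\ge1$, let $U_k$ be the set of $f\in L_{2,0}$ for which there are $n\ge k$ and $a>k\sqrt n$ with
$$\mathbb P\big(|S_n(f)-a|<a/k\big)>1/5.$$
This probability is lower semicontinuous in $f$, so $U_k$ is open.

To see that $U_k$ is dense, take $g$ in the dense subspace $(I-P)L_2$. Then $\mathbb ES_n(g)^2\le C_gn$ for some constant $C_g$. Put $f_j=g+r_j^{-1/2}h_j$ and $a_j=\sqrt{r_jn_j}$. Then $f_j\to g$, and Chebyshev's inequality gives
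$$\mathbb P\big(|S_{n_j}(f_j)-a_j|<a_j/k\big)\ge\frac14-\frac{C_gk^2}{r_j}.$$
So $f_j\in U_k$ for large $j$.

By Baire's theorem, $\bigcap_kU_k$ is a dense $G_\delta$ set. For $f$ in this set, $S_n(f)/\sqrt n$ is not tight, by the definition of $U_k$. By ($*$), no normalization $S_n(f)/b_n$ has an atomless limit. $\square$

### Part (2)

Assume (iv). Every $0\ne f\in L_{2,0}$ equals $(I-P)u$ for some $0\ne u\in L_{2,0}$. Then $\sigma^2=\|u\|_2^2-\|Pu\|_2^2>0$, so Theorem A gives (i) and (ii). Each of these implies (iii).

Assume (iii). By part (1), $P$ is uniformly ergodic. We prove the two assertions of (iv).

**Strict contraction.** Suppose that $\|Pu\|_2=\|u\|_2$ for some $0\ne u\in L_{2,0}$. Then $u(X_1)=Pu(X_0)$ a.s. Choose a level set $A=\{u>s\}$ with $0<m(A)<1$. The variable $1_A(X_1)$ is a.s. a function of $X_0$, so it equals $P1_A(X_0)$.

The function $f=(I-P)1_A$ is non-zero by ergodicity, and
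$$S_n(f)=1_A(X_0)-1_A(X_n)\in\{-1,0,1\}.$$
By ($*$), this contradicts (iii). So $\|Pu\|_2<\|u\|_2$ for all $0\ne u\in L_{2,0}$. Taking real and imaginary parts gives the same for complex $u$.

**Spectral gap.** We now work in complex $L_2$. By uniform ergodicity there is a constant $C$ such that, for all $w\in L_2$,
$$\|w-\Pi w\|_2\le C\|(I-P)w\|_2\le C\|w(X_1)-w(X_0)\|_2.\tag{9}$$

Suppose that $P$ has spectral radius $1$ on $L_{2,0}$. Boundary points of the spectrum are approximate eigenvalues. So there are $\lambda$ with $|\lambda|=1$ and unit vectors $g_j\in L_{2,0}$ with $\|Pg_j-\lambda g_j\|_2\to0$. Then
$$\|g_j(X_1)-\lambda g_j(X_0)\|_2^2=2-2\operatorname{Re}\big(\bar\lambda\langle Pg_j,g_j\rangle\big)\to0.$$
Applying (9) to $|g_j|$ shows that $|g_j|\to1$ in $L_2$.

Let $z_j=g_j/|g_j|$, with $z_j=1$ where $g_j=0$. Then $\|z_j-g_j\|_2\to0$, and so
$$\varepsilon_j:=\|z_j(X_1)-\lambda z_j(X_0)\|_2\to0.$$
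Applying (9) to $z_i\bar z_j$ gives constants $|c_{ij}|\le1$ with $\|z_i-c_{ij}z_j\|_2\le C(\varepsilon_i+\varepsilon_j)$. Each set $\{cz_j:|c|\le1\}$ is compact, so the sequence $(z_i)$ is totally bounded.

A subsequence of $(g_j)$ therefore converges to a unit vector $g\in L_{2,0}$ with $Pg=\lambda g$. This contradicts strict contraction. So the spectral radius is less than $1$, and $\|P^n-\Pi\|_2\to0$. $\square$

## 7. A question on geometric ergodicity

Cuny and Lin [CL2, Remark 2 after Proposition 3.8] ask the following. For a reversible aperiodic Harris chain, does the CLT for all centered $f$ with $\int f^2\log^+|f|<\infty$ imply geometric ergodicity? The answer is no.

**Proposition 6.** *On $\{1,2,\dots\}$ let*
$$m(j)=2^{-j},\qquad\nu(j)=\frac{2^{-j}}{j\log2},\qquad P(j,\cdot)=\Big(1-\frac1j\Big)\delta_j+\frac1j\,\nu.$$
*This chain is reversible, irreducible, aperiodic and positive recurrent. Every centered $f$ with $\int f^2\log^+|f|<\infty$ satisfies the CLT. The chain is not geometrically ergodic.*

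*Proof.* All entries of $P$ are positive, and $m(i)P(i,j)=\nu(i)\nu(j)\log2$ for $i\ne j$. This gives the first assertion.

Let $\mathcal X$ be the ideal of functions $f$ with $\int f^2\log^+|f|<\infty$. Distinguishing the cases $y^2\le e^{j/2}$ and $y^2>e^{j/2}$ gives
$$jy^2\le je^{j/2}+4y^2\log^+|y|.$$
Since $e^{1/2}<2$, it follows that $\sum_jjf(j)^2m(j)<\infty$ for all $f\in\mathcal X$.

For $f\in\mathcal X_0$ put $u(j)=jf(j)$. Then $u\in\mathcal X'$ by the Cauchy–Schwarz inequality. Also $\int u\,d\nu=0$, so $(I-P)u=f$. Theorem A gives the CLT.

Finally, the spectral theorem and Jensen's inequality, applied to $1_{\{j\}}-m(j)$, give
$$\frac{P^{2n}(j,j)-m(j)}{1-m(j)}\ge\theta_j^{2n},\qquad\text{where }\theta_j=\frac{P(j,j)-m(j)}{1-m(j)}.$$
Since $\theta_j\to1$, there is no $\rho<1$ such that $\|P^n(j,\cdot)-m\|_{TV}=O(\rho^n)$ for every $j$. $\square$
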